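\documentclass[11pt]{amsart}

\usepackage{amssymb, amsmath}
\numberwithin{equation}{section}

\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}

\def\IE{\mathbb E}
\def\IP{\mathbb P}
\def\IR{\mathbb R}
\def\IZ{\mathbb Z}
\def\eps{\varepsilon}

\newcommand{\area}{\operatorname{area}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\MA}{\operatorname{MA}}
\newcommand{\Tmax}{T_{\max}}

\title[The volume spectrum in K\"ahler classes]{Upper bounds for the volume spectrum in K\"ahler classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound the volume spectrum of an arbitrary closed K\"ahler manifold in terms of its K\"ahler class, with the growth rate of the Weyl law.
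If the canonical bundle is nef, the bound involves only the dimension, the volume and the total scalar curvature.
This extends the diastolic inequality for surfaces to higher dimensions.
The main step is a transcendental version of polynomial partitioning, which we derive from the K\"ahler--Ricci flow.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a closed, connected complex manifold of complex dimension $n$.
We study the min-max widths
\begin{equation*}
0<W_1(X,g)\leq W_2(X,g)\leq\dots
\end{equation*}
of the area functional on real hypersurfaces as functions of a K\"ahler metric $g$.
This sequence, the \emph{volume spectrum}, was introduced by Gromov \cite{Gromov} as a nonlinear counterpart of the Laplace spectrum.
For a fixed metric it obeys a Weyl law \cite{LMN},
\begin{equation} \label{weyl}
W_p(X,g)\sim c(n)\vol(X,g)^{1-\frac1{2n}}\,p^{\frac1{2n}}\qquad(p\to\infty).
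\end{equation}

Widths control the areas of minimal hypersurfaces, so one would like to have bounds of the shape \eqref{weyl} which are uniform in the metric.
On a surface of genus $\gamma$ there is the diastolic inequality
\begin{equation} \label{diastolic}
W_1\leq C\sqrt{(\gamma+1)\vol(X,g)}
\end{equation}
of Balacheff--Sabourau \cite{BS}, which corresponds to the Yang--Yau inequality \cite{YY} for the first eigenvalue.
In higher dimensions, topology and volume do not bound the width \cite{PS}.
Uniform bounds are known under a lower bound on the Ricci curvature \cite{GAL, Sabourau}, and within a conformal class \cite{GAL}.

A second generalization of a conformal class on a surface is a K\"ahler class.
For Laplace eigenvalues, this point of view goes back to Bourguignon--Li--Yau \cite{BLY}, who bounded $\lambda_1$ on the K\"ahler classes of projective manifolds.
Kokarev \cite{Kokarev} treated higher eigenvalues.
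He asked whether bounds exist on all closed K\"ahler manifolds, and whether they can be made compatible with the Weyl law, see \cite{Yuan} for recent progress.
Polterovich \cite{Polterovich} bounded $\lambda_1$ in terms of the symplectic form alone if its class is rational, and pointed out that the irrational case was unclear even for the four-torus.
For the volume spectrum, these questions do not seem to have been answered in the literature for any $n\geq2$.

To state our answer we need three numbers, which depend only on $X$ and on the class of the K\"ahler form $\omega$ of $g$.
These are the volume $V$, the mean scalar curvature, and the nef threshold,
\begin{equation*}
\bar R=4\pi n\,\frac{c_1(X)\cdot[\omega]^{n-1}}{[\omega]^n},
\qquad
\Tmax=\sup\{t \ :\ [\omega]-4\pi t\,c_1(X)\ \text{is K\"ahler}\}.
\end{equation*}
We always have $\Tmax>0$, and $\Tmax=\infty$ precisely if the canonical bundle $K_X$ is nef.
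For $N\geq1$ put
\begin{equation*}
\Lambda(N)=n\left(\frac NV\right)^{1/n}+\frac{n^3}{\Tmax}+\max\{-\bar R,0\}.
\end{equation*}

\begin{theorem} \label{main}
There is an absolute constant $C$, such that every closed, connected K\"ahler manifold $(X,g)$ satisfies
\begin{equation*}
W_p(X,g)\leq C\,V\sqrt{\Lambda(p)}\qquad\text{for all } p\geq1.
\end{equation*}
In particular, $p^{-1/2n}W_p(X,g)$ is bounded uniformly in $p$ and in the metric $g$ within any K\"ahler class.
\end{theorem}

One can take $C=25000$.
If $K_X$ is nef, then $\bar R\leq0$, and the complex structure disappears from the estimate.

\begin{cor} \label{nef}
If $K_X$ is nef, then every K\"ahler metric on $X$ satisfies
\begin{equation*}
W_p(X,g)\leq C\left(\sqrt n\,V^{1-\frac1{2n}}\,p^{\frac1{2n}}+V\sqrt{|\bar R|}\right).
\end{equation*}
\end{cor}

For curves of genus $\gamma\geq1$ we have $V|\bar R|=8\pi(\gamma-1)$ and recover \eqref{diastolic}.
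On tori, K3 surfaces and all other K\"ahler manifolds with $c_1(X)=0$, the right hand side of \eqref{weyl} is an upper bound up to a dimensional constant, for every $p$ and every K\"ahler metric.
For $n\geq2$, the min-max theory of \cite{Pitts, SS} turns each of these estimates into the existence of a closed minimal hypersurface, smooth outside a set of codimension seven, whose area obeys the bound for $W_1$.

Following Polterovich, one may also fix $\omega$ and vary the complex structure.

\begin{cor} \label{symplectic}
Let $(M,\omega)$ be a closed, connected symplectic manifold of dimension $2n$, and assume that one of the following holds.
\begin{itemize}
\item[(i)] $n=2$,
\item[(ii)] $c_1(M)$ is a real multiple of $[\omega]$,
\item[(iii)] $[\omega]$ is rational.
\end{itemize}
Then $W_p(M,g)\leq C(M,\omega)\,p^{1/2n}$ for all $p$ and all K\"ahler metrics $g$ with K\"ahler form $\omega$.
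\end{cor}

\begin{rem}
We do not prove Corollary \ref{symplectic} for all symplectic manifolds.
What is missing is a lower bound for $\Tmax$ that is independent of the complex structure.
\end{rem}

None of the three terms in $\Lambda$ can be omitted.
For the first one this is clear from \eqref{weyl}.
For the others, take hyperbolic surfaces $\Sigma$ of unbounded genus with a uniform spectral gap \cite{BBD}.
By \cite{Buser}, the Cheeger constants of $\Sigma$ and of $\Sigma\times S^2$ are bounded below, so that $W_1\geq cV$ in both cases.
The former has $\Tmax=\infty$, and the latter has $\bar R=0$.

Theorem \ref{main} comes from a partitioning theorem.
By a \emph{cut} of $X$ we mean a closed set $Y$ contained in finitely many closed smooth real hypersurfaces, together with a decomposition of $X\setminus Y$ into finitely many disjoint open sets, its \emph{cells}.
We write $\area$ for the $(2n-1)$-dimensional Hausdorff measure of $g$, and call a measure \emph{smooth} if it has a smooth positive density.

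\begin{theorem} \label{partition}
Let $m$ be a smooth probability measure on the closed, connected K\"ahler manifold $(X,g)$, and let $N\geq1$.
Then there is a smooth function $\sigma>0$ with
\begin{equation*}
\int_X\sigma\,dv_g\leq700\,V\sqrt{\Lambda(N)}
\end{equation*}
and the following property.
For every open $U\subset X$ there is a cut $Y$, all of whose cells have $m$-measure at most $1/N$, such that $\area(Y\cap U)\leq\int_U\sigma\,dv_g$.
\end{theorem}

For $U=X$ this resembles the polynomial partitioning theorem of Guth--Katz \cite{GK}.
However, $X$ need not carry any non-constant meromorphic function, so we need a substitute for polynomials.
We use the heat kernel of an auxiliary K\"ahler--Ricci flow starting in the class $[\omega]$.
Its gradient is controlled by the K\"ahler form at the final time, so its energy with respect to $g$ has a cohomological bound.
By Perelman's entropy estimate it is concentrated with respect to the volume form at the initial time.
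The main point is to choose the initial metric such that the conjugate heat flow takes $m$ to a measure of almost constant density.
This is similar in spirit to the balancing of projective embeddings in \cite{BLY, Donaldson}.

Section \ref{tools} collects what we need about sweepouts, the K\"ahler--Ricci flow and its heat kernel.
All results stated above are proved in Section \ref{proofs}.

\section{Preliminaries} \label{tools}

\subsection{The volume spectrum}

Let $\mathcal Z$ be the space of mod $2$ boundaries of sets of finite perimeter in $X$, with the flat topology.
It is weakly homotopy equivalent to $\IR P^\infty$ by \cite{Almgren}, and the generator $\bar\lambda$ of $H^1(\mathcal Z;\IZ_2)$ classifies the double cover $\Omega\mapsto\partial\Omega$.

\begin{defn}[{\cite{Gromov, Guth, MN}}]
A continuous map $\Psi$ from a finite complex to $\mathcal Z$ is a \emph{$p$-sweepout} if $\Psi^*\bar\lambda^p\neq0$, and if the mass of $\Psi(a)$ in balls of radius $r$ tends to zero with $r$, uniformly in $a$ and in the center.
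The width $W_p(X,g)$ is the infimum over all $p$-sweepouts of the supremum of the mass of $\Psi(a)$.
\end{defn}

Suppose that $(\Omega_a)_{a\in S^p}$ is an $L^1$-continuous family of sets of finite perimeter with $\Omega_{-a}=X\setminus\Omega_a$ up to null sets.
Then $[a]\mapsto\partial\Omega_a$ pulls $\bar\lambda$ back to the generator of $H^1(\IR P^p;\IZ_2)$.
It is therefore a $p$-sweepout, provided that mass does not concentrate.

\subsection{Background on the K\"ahler--Ricci flow}

We write $dd^c=2i\partial\bar\partial$, so that $\tr_\omega dd^c$ is the Laplacian $\operatorname{div}\nabla$ of $g$.
Let $\mathcal H$ be the set of smooth functions $\varphi$ with $\omega_\varphi=\omega+dd^c\varphi>0$, and let $\MA(\varphi)=\omega_\varphi^n/[\omega]^n$.
The Monge--Amp\`ere energy
\begin{equation*}
E(\varphi)=\frac1{(n+1)[\omega]^n}\sum_{j=0}^n\int_X\varphi\,\omega_\varphi^j\wedge\omega^{n-j}
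\end{equation*}
is concave on $\mathcal H$, and its differential is $\MA$.
From the formula we read off that
\begin{equation} \label{energy}
\int_X\varphi\,\MA(\varphi)\geq(n+1)E(\varphi)\qquad\text{if }\varphi\leq0.
\end{equation}

\begin{theorem}[{\cite{Aubin, Yau}}] \label{yau}
Every smooth probability measure equals $\MA(\psi)$ for a unique $\psi\in\mathcal H$ with $E(\psi)=0$.
For every K\"ahler form $\theta$ and every smooth measure $\mu$, there is a smooth $w$ with $\theta+dd^cw>0$ and $(\theta+dd^cw)^n=e^w\mu$.
\end{theorem}

By the implicit function theorem, $\psi$ depends smoothly on the measure.

Let $\Theta$ be a smooth volume form and $\chi=dd^c\log\Theta$.
Every real $(1,1)$-form in the class $-4\pi c_1(X)$ arises in this way.

\begin{theorem}[{\cite{TZ}}]
For every $\varphi\in\mathcal H$, the problem
\begin{equation} \label{flow}
\dot\varphi_t=\log\frac{\omega_t^n}{\Theta},\qquad\omega_t=\omega+t\chi+dd^c\varphi_t>0,\qquad\varphi_0=\varphi
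\end{equation}
has a unique smooth solution on $[0,\Tmax)$.
\end{theorem}

The corresponding metrics solve $\partial_tg_t=-2\operatorname{Ric}(g_t)$.
Note that $g_0$ is in general different from $g$.
We denote their Laplacians, traces, distances and volume measures by $\Delta_t$, $\tr_t$, $d_t$ and $dv_t$, and put $\Box=\partial_t-\Delta_t$.
Differentiating \eqref{flow} gives
\begin{equation} \label{phidot}
\Box\dot\varphi_t=\tr_t\chi.
\end{equation}

\subsection{Heat kernel estimates}

Let $(g_t)_{t\in[0,T]}$ be a Ricci flow on $X$.
For $t<s$, let $K(x,s;z,t)$ be the fundamental solution of $\Box$, and consider the probability measures $\nu_{x,s;t}=K(x,s;\cdot,t)\,dv_t$.
We abbreviate $\nu_{x;t}=\nu_{x,T;t}$.
Given a smooth probability measure $m$, its \emph{conjugate heat flow} is
\begin{equation*}
\nu_t=\int_X\nu_{x;t}\,dm(x),\qquad\nu_T=m.
\end{equation*}
These are smooth probability measures depending smoothly on $t\in[0,T]$, and
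\begin{equation} \label{duality}
\frac d{dt}\int_Xf_t\,d\nu_t=\int_X\Box f_t\,d\nu_t
\end{equation}
for all smooth $f$.
We write $H(\alpha|\beta)=\int\log(d\alpha/d\beta)\,d\alpha$ for the relative entropy, and $d_{W,t}$ for the $L^2$-Wasserstein distance of $g_t$.

\begin{theorem} \label{kernel}
For $x\in X$ and $t<T$ we have
\begin{itemize}
\item[(i)] $\int_X\log K(x,T;\cdot,t)\,d\nu_{x;t}\geq-n\log(4\pi e(T-t))$,
\item[(ii)] $\int_X\big(\partial_v\log K(x,T;\cdot,t)\big)^2\,d\nu_{x;t}\leq g_T(v,v)/(2(T-t))$ for all $v\in T_xX$,
\item[(iii)] $d_{W,t}(\alpha,\nu_{x;t})^2\leq4(T-t)\,H(\alpha|\nu_{x;t})$ for all smooth probability measures $\alpha$.
\end{itemize}
\end{theorem}

Item (i) says that the pointed Nash entropy is non-positive.
It follows from Perelman's monotonicity formula \cite{Perelman}, see \cite[Proposition 5.2]{Bamler}.
Item (ii) is contained in \cite[Proposition 4.2]{Bamler}.
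Item (iii) is the logarithmic Sobolev inequality of Hein--Naber \cite[Theorem 1.10]{HN} combined with \cite[Theorem 1]{OV}.
None of these requires a curvature bound.

We also need that points whose heat kernels overlap at some time have comparable heat kernels at earlier times.

\begin{lemma} \label{overlap}
Let $t<s<T$ with $s-t=4(T-s)$, and define
\begin{equation*}
\kappa(x,y)=\int_X\sqrt{K(x,T;z,s)K(y,T;z,s)}\,dv_s(z).
\end{equation*}
Then $\int_X\kappa(x,y)\,dm(y)\leq e^{-H(\nu_{x;t}|\nu_t)}$ for every $x\in X$.
\end{lemma}

\begin{proof}
We first recall the proof of Wang's log-Harnack inequality \cite{Wang} in this setting.
Write $P_{r,s}f(x)=\int f\,d\nu_{x,s;r}$.
Bochner's formula and the maximum principle give $|\nabla P_{r,s}f|^2\leq P_{r,s}|\nabla f|^2$.
Let $f>0$ be smooth, let $w_r=\log P_{t,r}f$, and let $c\colon[t,s]\to X$ be a minimizing $g_s$-geodesic from $z$ to $z'$.
Since $\Box w_r=|\nabla w_r|^2$, we have
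\begin{equation*}
\frac d{dr}(P_{r,s}w_r)(c(r))\geq|\nabla P_{r,s}w_r|^2-|\nabla P_{r,s}w_r||\dot c|\geq-\frac{|\dot c|^2}4.
\end{equation*}
Integrating this for $f=d\nu_{z,s;t}/d\nu_{z',s;t}$ yields
\begin{equation*}
H(\nu_{z,s;t}|\nu_{z',s;t})\leq\frac{d_s(z,z')^2}{4(s-t)}.
\end{equation*}
Now $\nu_{x;t}=\int\nu_{z,s;t}\,d\nu_{x;s}(z)$, and $H$ is jointly convex.
Integration against an optimal coupling therefore gives
\begin{equation} \label{harnack}
H(\nu_{x;t}|\nu_{y;t})\leq\frac{d_{W,s}(\nu_{x;s},\nu_{y;s})^2}{16(T-s)}.
\end{equation}

Let $\alpha$ be the probability measure whose density is the integrand of $\kappa(x,y)$ divided by $\kappa(x,y)$.
Then $H(\alpha|\nu_{x;s})+H(\alpha|\nu_{y;s})=-2\log\kappa(x,y)$.
By Theorem \ref{kernel} (iii) and the triangle inequality, the right hand side of \eqref{harnack} is at most $-\log\kappa(x,y)$.
In other words, $\kappa(x,y)\leq e^{-H(\nu_{x;t}|\nu_{y;t})}$.

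Finally, we use a standard bound for mixtures, cf.\ \cite{KT}.
The functional $f\mapsto\log\int e^fdm$ is convex, so that Jensen's inequality implies
\begin{equation*}
\log\int_Xe^{-H(\nu_{x;t}|\nu_{y;t})}dm(y)
\leq\int_X\log\left(\int_X\frac{d\nu_{y;t}}{d\nu_{x;t}}\,dm(y)\right)d\nu_{x;t}
=-H(\nu_{x;t}|\nu_t).\qedhere
\end{equation*}
\end{proof}

\section{Proofs} \label{proofs}

\subsection{Flows with almost constant density}

Throughout this subsection we fix a smooth probability measure $m$ and a time $T>0$ with
\begin{equation} \label{time}
3(n+1)^2\,T<\Tmax.
\end{equation}
Put $S=3(n+1)T$.
By \eqref{time} we can choose $\Theta$ such that $\beta=\omega/(n+1)+S\chi$ is positive.
We will start the flow at an approximate minimizer of
\begin{equation*}
\Phi\colon\mathcal H\to\IR,\qquad\Phi(\varphi)=\int_X\varphi_T\,dm-E(\varphi),
\end{equation*}
where $\varphi_t$ solves \eqref{flow}.
A critical point of $\Phi$ would satisfy $\nu_0=\MA(\varphi)$, but we do not need to know whether one exists.

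\begin{lemma} \label{bounded}
The functional $\Phi$ is bounded below.
\end{lemma}

\begin{proof}
We combine a smooth version of an envelope argument from \cite{DDL} with a subsolution of the type used in \cite{GZ}.
Constants $C$ will not depend on $\varphi$.
As $\Phi$ does not change if a constant is added to $\varphi$, we may assume that $\sup\varphi=0$.

Let $\theta=\frac n{n+1}\omega$, and use Theorem \ref{yau} to solve
\begin{equation*}
(\theta+dd^cw)^n=e^{w-\varphi}\omega_\varphi^n.
\end{equation*}
At a maximum of $w-\varphi$ we have $0<\theta+dd^cw\leq\omega_\varphi$, hence $w\leq\varphi$ everywhere.
Moreover, $\int e^{w-\varphi}\MA(\varphi)=(\frac n{n+1})^n>e^{-1}$.
Thus the set $B=\{w\geq\varphi-4\}$ has $\MA(\varphi)$-measure at least $e^{-1}-e^{-4}>1/3$.
Together with \eqref{energy} this gives $\sup_B\varphi\geq3(n+1)E(\varphi)$, and so
\begin{equation} \label{supw}
\sup w\geq3(n+1)E(\varphi)-4.
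\end{equation}

Consider
\begin{equation*}
\zeta_t=\left(1-\frac tS\right)\varphi+\frac tSw+nt\log\frac tS-Ct.
\end{equation*}
For $0<t\leq T$ we have
\begin{equation*}
\omega+t\chi+dd^c\zeta_t=\left(1-\frac tS\right)\omega_\varphi+\frac tS(\theta+dd^cw)+\frac tS\beta\geq\frac tS\beta,
\end{equation*}
and $\dot\zeta_t\leq n\log(t/S)+n-C$ because $w\leq\varphi$.
Hence $\zeta_t$ is a subsolution of \eqref{flow} if $C\geq n-\min\log(\beta^n/\Theta)$, and the maximum principle shows that $\varphi_T\geq\zeta_T$.
Since $m$ is smooth, all $f\in\mathcal H$ satisfy $\int f\,dm\geq\sup f-C$.
Applying this to $\varphi$ and $w$, and using \eqref{supw}, we arrive at
\begin{equation*}
\int_X\varphi_T\,dm\geq\frac TS\sup w-C\geq E(\varphi)-C.\qedhere
\end{equation*}
\end{proof}

The next lemma shows how to decrease $\Phi$ if the density of $\nu_t$ is far from constant for small times.

\begin{lemma} \label{improve}
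Let $\varphi\in\mathcal H$, and let $\nu_t$ be the conjugate heat flow of $m$ along \eqref{flow}.
Define $\psi_t\in\mathcal H$ by $\MA(\psi_t)=\nu_t$ and $E(\psi_t)=0$.
Then, for $0<h<T$,
\begin{equation*}
\Phi(\psi_h)\leq\Phi(\varphi)+nT\log\frac T{T-h}-\int_0^h\int_X\tr_t\omega_{\psi_t}\,d\nu_t\,dt.
\end{equation*}
\end{lemma}

\begin{proof}
Let $\tilde\varphi_\tau$, with K\"ahler forms $\tilde\omega_\tau$, be the solution of \eqref{flow} starting at $\psi_h$.
Put $b=T/(T-h)$ and $\tau=\tau(t)=b(t-h)$, which maps $[h,T]$ onto $[0,T]$.
Define
\begin{equation*}
D_t=\begin{cases}
\psi_t-\varphi_t+t\dot\varphi_t&\text{if }0\leq t\leq h,\\
\tilde\varphi_\tau-\varphi_t+(t-\tau)\dot\varphi_t&\text{if }h\leq t\leq T.
\end{cases}
\end{equation*}
The two expressions agree at $t=h$, and $D_T=\tilde\varphi_T-\varphi_T$.
In what follows, $\Box$ and $\tr_t$ refer to $\omega_t$.

On $[0,h]$ we have $\Delta_t(\psi_t-\varphi_t)=\tr_t\omega_{\psi_t}-n+t\tr_t\chi$.
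Thus \eqref{phidot} gives
\begin{equation*}
\Box D_t=\dot\psi_t+n-\tr_t\omega_{\psi_t}.
\end{equation*}
The first term does not contribute to \eqref{duality}, because $\int\dot\psi_t\,d\nu_t=\frac d{dt}E(\psi_t)=0$.

On $[h,T]$ we have $\Delta_t(\tilde\varphi_\tau-\varphi_t)=\tr_t\tilde\omega_\tau-n+(t-\tau)\tr_t\chi$.
Using \eqref{flow} and \eqref{phidot}, we find
\begin{equation*}
\Box D_t=b\log\frac{\tilde\omega_\tau^n}{\omega_t^n}-\tr_t\tilde\omega_\tau+n\leq n(b\log b-b+1).
\end{equation*}
Here we applied $b\log x-x\leq b\log b-b$ to the eigenvalues of $\tilde\omega_\tau$ with respect to $\omega_t$.
The integral of the right hand side over $[h,T]$ is $nT\log b-nh$.

Altogether, \eqref{duality} yields
\begin{equation*}
\int_X(\tilde\varphi_T-\varphi_T)\,dm\leq\int_X(\psi_0-\varphi)\,d\nu_0+nT\log b-\int_0^h\int_X\tr_t\omega_{\psi_t}\,d\nu_t\,dt.
\end{equation*}
By concavity of $E$, the first term on the right is at most $E(\psi_0)-E(\varphi)=-E(\varphi)$.
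Since $\Phi(\psi_h)=\int\tilde\varphi_T\,dm$, the assertion follows.
\end{proof}

We can now construct a partition of unity of small energy which spreads out the measure $m$.

\begin{prop} \label{spread}
Assume \eqref{time}, and let $\eps>0$.
There are smooth positive functions $q_1,\dots,q_\ell$, $\ell\geq2$, with $\sum q_i=1$, and an open set $A$ with $m(X\setminus A)\leq\eps$, such that
\begin{equation} \label{small_overlap}
\int_X\sum_i\sqrt{q_i(x)q_i(y)}\,dm(y)\leq\frac{8(4\pi eT)^n}V\qquad\text{for all }x\in A,
\end{equation}
and such that the function $I=\sum_i|dq_i|_g^2/q_i$ satisfies
\begin{equation} \label{small_energy}
\int_XI\,dv_g\leq6V\left(\frac nT-\bar R\right).
\end{equation}
\end{prop}

\begin{proof}
Let $0<h\leq T/6$.
By Lemma \ref{bounded} there is $\varphi\in\mathcal H$ with $\Phi(\varphi)\leq\inf\Phi+h^2$.
Lemma \ref{improve} then provides $t\in[0,h]$ with
\begin{equation*}
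\int_X\tr_t\omega_{\psi_t}\,d\nu_t\leq h+\frac{nT}h\log\frac T{T-h}=n+O(h).
\end{equation*}
Here and below the implied constants do not depend on $\varphi$.
Let
\begin{equation*}
u=\frac{\omega_{\psi_t}^n}{\omega_t^n}=V\,\frac{d\nu_t}{dv_t},
\qquad G=\log u+\frac1u-1\geq0.
\end{equation*}
We have $\log u\leq\tr_t\omega_{\psi_t}-n$.
Moreover, $\int u^{-1}d\nu_t=\vol(X,g_t)/V=1+O(h)$, since this volume is cohomological.
Hence $\int G\,d\nu_t=O(h)$.
By Markov's inequality, the open set
\begin{equation*}
A=\left\{x\in X\ :\ \int_XG\,d\nu_{x;t}<1\right\}
\end{equation*}
satisfies $m(X\setminus A)\leq\eps$ once $h$ is small enough.
As $\log u\leq G+1$, Theorem \ref{kernel} (i) shows that, for $x\in A$,
\begin{equation*}
H(\nu_{x;t}|\nu_t)=\int_X\log\frac{V K(x,T;\cdot,t)}u\,d\nu_{x;t}\geq\log\frac V{(4\pi eT)^n}-2.
\end{equation*}
With $s$ and $\kappa$ as in Lemma \ref{overlap}, we conclude that
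\begin{equation} \label{kappa}
\int_X\kappa(x,y)\,dm(y)\leq\frac{e^2(4\pi eT)^n}V\qquad\text{for }x\in A.
\end{equation}

Decompose $X$ into Borel sets $B_1,\dots,B_\ell$ of positive measure, and put $q_i(x)=\nu_{x;s}(B_i)$.
As the diameters of the $B_i$ tend to zero, $\sum_i\sqrt{q_i(x)q_i(y)}$ converges uniformly to $\kappa(x,y)$.
Since $e^2<8$, we obtain \eqref{small_overlap} from \eqref{kappa} for a sufficiently fine decomposition.

Finally, $T-s=(T-t)/5\geq T/6$.
The Cauchy--Schwarz inequality on each $B_i$ and Theorem \ref{kernel} (ii) give
\begin{equation*}
\sum_i\frac{dq_i\otimes dq_i}{q_i}\leq\frac3T\,g_T.
\end{equation*}
Taking the trace with respect to $g$, we get $I\leq6T^{-1}\tr_\omega\omega_T$.
This implies \eqref{small_energy}, because
\begin{equation*}
\int_X\tr_\omega\omega_T\,dv_g=nV\,\frac{[\omega_T]\cdot[\omega]^{n-1}}{[\omega]^n}=V(n-T\bar R).\qedhere
\end{equation*}
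\end{proof}

\subsection{Proofs of main results}

From now on all metric notions refer to $g$.
To pass from a partition of unity to a cut we use exponential clocks, a rounding procedure from combinatorial optimization \cite{BNS}.
Let $\xi_1,\dots,\xi_\ell$ be independent exponential random variables of mean one, and put
\begin{equation*}
Q_i=\left\{x\in X\ :\ \frac{\xi_i}{q_i(x)}<\frac{\xi_j}{q_j(x)}\ \text{for all }j\neq i\right\},
\qquad Z=X\setminus\bigcup_iQ_i.
\end{equation*}
The set $Z$ is contained in the level sets $\{q_i/q_j=\xi_i/\xi_j\}$, $i\neq j$.
By Sard's theorem it is almost surely a cut with cells $Q_i$.

\begin{lemma} \label{clocks}
Two given points $x,y$ lie in the same cell with probability at most $\sum_i\sqrt{q_i(x)q_i(y)}$.
For every open set $U$ we have
\begin{equation*}
\IE\area(Z\cap U)\leq2\int_U\sqrt I\,dv_g.
\end{equation*}
\end{lemma}

\begin{proof}
We have $\IP(x\in Q_i)=q_i(x)$.
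Thus $\IP(x,y\in Q_i)\leq\min\{q_i(x),q_i(y)\}$, which gives the first claim.

The function $f_i=q_i\min_{j\neq i}\xi_j/q_j$ is Lipschitz and independent of $\xi_i$, and $Z\subset\bigcup_i\{f_i=\xi_i\}$.
Integrating over $\xi_i$ with the coarea formula, we get
\begin{equation*}
\IE\area(\{f_i=\xi_i\}\cap U)=\int_U\IE\big(e^{-f_i}|df_i|\big)\,dv_g.
\end{equation*}
At a fixed point, the minimum in $f_i$ is exponential with rate $1-q_i$, so that $\IE(f_ie^{-f_i})=q_i(1-q_i)$.
Independently of its value, it is attained at the index $j$ with probability $q_j/(1-q_i)$, and then $df_i=f_i\,d\log(q_i/q_j)$.
Therefore
\begin{equation*}
\sum_i\IE\big(e^{-f_i}|df_i|\big)=\sum_{i\neq j}q_iq_j\left|\frac{dq_i}{q_i}-\frac{dq_j}{q_j}\right|\leq2\sum_i|dq_i|\leq2\sqrt I.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{partition}]
Define $T$ by
\begin{equation*}
\frac1T=64\pi e\left(\frac NV\right)^{1/n}+\frac{12n^2}{\Tmax}.
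\end{equation*}
Then \eqref{time} holds, the right hand side of \eqref{small_overlap} is at most $1/(2N)$, and that of \eqref{small_energy} is at most $384\pi e\,V\Lambda(N)$.
Choose an integer $L$ with $2^{-L}N\leq1/8$.
Next, choose $\eps\leq1/(8N)$ so small that $m(B)\leq\eps$ implies $L^2\vol(B)\leq V$.
We apply Proposition \ref{spread} with these data.

Let $Z_1,\dots,Z_L$ be independent copies of the random cut $Z$.
By a \emph{block} of generation $r$ we mean an intersection of one cell from each of $Z_1,\dots,Z_r$.
The only block of generation $0$ is $X$.
Call a block \emph{heavy} if its $m$-measure exceeds $1/N$, and let $X_r$ be the union of the heavy blocks of generation $r$.
We only cut blocks as long as they are heavy, that is, we put
\begin{equation*}
Y=\bigcup_{r=1}^L(Z_r\cap X_{r-1}).
\end{equation*}
If $X_L=\emptyset$, then $X\setminus Y$ is the disjoint union of those blocks which are not heavy, while all of their predecessors are.
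In this case $Y$ is a cut whose cells have $m$-measure at most $1/N$.

Let $x\in A$.
By Lemma \ref{clocks}, the cell of $Z$ containing $x$ has expected $m$-measure at most $1/(2N)$, so its measure exceeds $1/N$ with probability at most $1/2$.
Independence gives $\IP(x\in X_r)\leq2^{-r}$.
In particular,
\begin{equation} \label{success}
\IP(X_L\neq\emptyset)\leq N\,\IE\,m(X_L)\leq N(2^{-L}+\eps)\leq\frac14.
\end{equation}
Since $Z_r$ is independent of $X_{r-1}$, Lemma \ref{clocks} also shows that
\begin{equation*}
\IE\area(Y\cap U)\leq2\int_U\sqrt I\,\sum_{r=1}^L\IP(x\in X_{r-1})\,dv_g(x)\leq\frac12\int_U\sigma_0\,dv_g,
\end{equation*}
where $\sigma_0=4\sqrt I\,(2+L\mathbf 1_{X\setminus A})$.
By Markov's inequality and \eqref{success}, for every $U$ there is a realization with $X_L=\emptyset$ and $\area(Y\cap U)\leq\int_U\sigma_0\,dv_g$.

By the choice of $\eps$ and the Cauchy--Schwarz inequality,
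\begin{equation*}
\int_X\sigma_0\,dv_g\leq12\left(V\int_XI\,dv_g\right)^{1/2}\leq690\,V\sqrt{\Lambda(N)}.
\end{equation*}
As $A$ is open, $\sigma_0$ is upper semicontinuous.
It therefore has smooth positive majorants with almost the same integral, and we let $\sigma$ be one of these.
\end{proof}

As in \cite{BS, GAL}, we obtain sweepouts by repeated subdivision.
The difficulty is that a single cell could contain a large part of the area of the later cuts.
We prevent this by choosing the measures from the finest scale to the coarsest one, and only then the cuts in the opposite order.

\begin{proof}[Proof of Theorem \ref{main}]
Fix $p$, a small $\delta>0$, and a large integer $J$.
For $0\leq j\leq J$ let $N_j=16^jp$ and $b_j=700\,V\sqrt{\Lambda(N_j)}$, so that $b_j\leq4^jb_0$.

We define smooth measures $m_J,\dots,m_0$, starting from $m_J=dv_g/(2V)$.
Given $m_j$, let $\sigma_j$ be the function that Theorem \ref{partition} associates with $m_j/m_j(X)$ and $N_j$.
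If $j\geq1$, put
\begin{equation*}
m_{j-1}=m_j+2^{-j-1}b_j^{-1}\sigma_j\,dv_g.
\end{equation*}
All of these measures have total mass at most one.

Next, we build a finite tree of open sets with root $X$ at level $-1$.
Let $0\leq j\leq J$, and let $U$ be a node of level $j-1$.
Take the cut $Y$ that Theorem \ref{partition} provides for $\sigma_j$ and $U$, and put $Y_U=Y\cap U$.
The children of $U$ are its non-empty intersections with the cells of $Y$.
They have $m_j$-measure at most $1/N_j$.
For the root we have $\area(Y_X)\leq b_0$.
For a node $U$ of level $j-1\geq0$ we get
\begin{equation} \label{local_area}
\area(Y_U)\leq\int_U\sigma_j\,dv_g\leq2^{j+1}b_j\,m_{j-1}(U)\leq\frac{2^{j+1}4^jb_0}{16^{j-1}p}=\frac{32\,b_0}{2^jp}.
\end{equation}

We add one more level to make the diameters small.
Fix an embedding $X\subset\IR^d$ with coordinates $x_1,\dots,x_d$.
A node $U$ of level $J$ has volume at most $2V/N_J$.
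By the coarea formula and Sard's theorem, there are $c_1,\dots,c_d$ such that the hyperplanes $\{x_i\in c_i+\delta\IZ\}$ are transverse to $X$ and meet $U$ in a set $Y_U$ with
\begin{equation*}
\area(Y_U)\leq\frac2\delta\sum_i\int_U|dx_i|\,dv_g.
\end{equation*}
We take $J$ so large that this is at most $\delta/p$.
The non-empty intersections of $U$ with the open cubes of this grid are the leaves of the tree.

Enumerate the leaves as $U_1,\dots,U_k$, such that the leaves below any given node are consecutive.
They cover $X$ up to a null set.
Fix a Morse function $f\colon X\to(0,1)$, independently of $\delta$.
The areas of its level sets in balls of radius $r$ tend to zero uniformly as $r\to0$.
Hence $\area(\{f=c\}\cap U_i)\leq\eta(\delta)$ for all $c$ and $i$, where $\eta(\delta)\to0$ as $\delta\to0$.
Define $F=i+f$ on $U_i$.
Following \cite{Gromov, Guth, MN}, we consider
\begin{equation*}
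\Omega_a=\{P_a\circ F<0\},\qquad P_a(z)=a_0+a_1z+\dots+a_pz^p,\quad a\in S^p.
\end{equation*}
The level sets of $F$ are null sets.
Thus $\Omega_a$ is $L^1$-continuous in $a$, and $\Omega_{-a}=X\setminus\Omega_a$ up to a null set.

Fix $a$.
Call the leaf $U_i$ \emph{active} if $P_a$ has a zero in $[i,i+1)$, and call any other node active if there is an active leaf below it.
Each level contains at most $p$ active nodes.
On a node which is not active, the characteristic function of $\Omega_a$ is almost everywhere constant, thanks to the enumeration of the leaves.
On an active leaf, it is locally constant away from the zeros of $P_a\circ F$.
Every other point of $X$ lies in $Y_U$ for an active node $U$.
Therefore the essential boundary of $\Omega_a$ is contained in the sets $Y_U$ with $U$ active, together with at most $p$ sets of the form $\{f=c\}\cap U_i$.
By \cite[4.5.11]{Federer} the set $\Omega_a$ has finite perimeter, and by \eqref{local_area} this perimeter is at most
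\begin{equation*}
b_0+p\sum_{j=1}^J\frac{32\,b_0}{2^jp}+\delta+p\,\eta(\delta)\leq33\,b_0+\delta+p\,\eta(\delta).
\end{equation*}
Moreover, $\partial\Omega_a$ is contained in finitely many smooth hypersurfaces which do not depend on $a$, together with at most $p$ level sets of $f$.
So mass does not concentrate, and we have constructed a $p$-sweepout.
Letting $\delta\to0$ gives $W_p\leq33\cdot700\,V\sqrt{\Lambda(p)}$.
\end{proof}

Corollary \ref{nef} is the special case $\Tmax=\infty$ of Theorem \ref{main}.

\begin{proof}[Proof of Corollary \ref{symplectic}]
The numbers $V$ and $\bar R$ depend only on $(M,\omega)$.
By Theorem \ref{main} it is enough to bound $\Tmax$ from below, uniformly over all compatible complex structures.

In case (ii), with $c_1=c[\omega]$, we have $1/\Tmax=4\pi\max\{c,0\}$.
In case (iii), choose a positive integer $k$ such that $k[\omega]$ is integral, and hence the class of an ample line bundle.
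By Mori's cone theorem \cite{Mori}, $(n+1)k[\omega]-c_1$ is nef, so that $4\pi\Tmax\geq1/((n+1)k)$.

In case (i), assume that $\Tmax<\infty$, and let $\alpha=[\omega]-4\pi\Tmax c_1$.
If $\alpha^2=0$, then $\Tmax$ is a positive root of a non-zero polynomial which depends only on $(M,\omega)$.
Otherwise $\alpha^2>0$, and the numerical characterization of the K\"ahler cone \cite{DP} provides an irreducible curve $\Gamma$ with $\alpha\cdot\Gamma=0$.
Then $c_1\cdot\Gamma>0$, and $\Gamma^2<0$ by the Hodge index theorem.
By adjunction, $\Gamma$ is an exceptional sphere, and its area is $4\pi\Tmax$.
Now fix one compatible almost complex structure $J_0$.
By \cite[Lemma 3.1]{McDuff} and Gromov compactness, the class of any symplectic exceptional sphere is represented by a union of $J_0$-holomorphic spheres.
Hence $4\pi\Tmax$ is at least the infimum of the areas of non-constant $J_0$-holomorphic spheres, which is positive.
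\end{proof}

\end{document}
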